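\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\begin{document}
\title{Non-abelian constrained current algebras and $g/h$ conformal field theories.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The WZNW theory for a semisimple Lie algebra $g$ is quantized with the currents of an arbitrary reductive subalgebra $h$ as constraints. The remaining currents obey closed quadratic relations, whose coefficients solve a Knizhnik-Zamolodchikov recursion. Their energy-momentum tensor is the $g/h$ coset construction. Conversely, the relations determine the theory. For simple $g$ and non-abelian $h$ all their representations are unitary and are sums of $g/h$ branching spaces. The Jacobi identity of $g$ and the integrality of its level follow from the existence of one representation. For $su(N+1)/u(N)$ the relations are found in terms of hypergeometric series.
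\end{abstract}

{\bf 1.} Let $h$ be a reductive subalgebra of a semisimple Lie algebra $g$. This article compares the WZNW theory \cite{W,KZ} for $g$, subject to the constraints
\begin{equation}\label{constr}
H^x(z)\approx0,\qquad x\in h,
\end{equation}
with the $g/h$ conformal field theory, which has the energy-momentum tensor \cite{GKO}
\begin{equation}\label{K}
K=L^g-L^h .
\end{equation}
Only one chirality is considered.

For $h=u(1)^d$ and simply-laced $g$, Bratchikov \cite{B1} quantized the constrained theory by Dirac's method \cite{D} and obtained (\ref{K}). For $su(2)/u(1)$ he also recovered the parafermions of \cite{ZF}, and he asked what happens for arbitrary $h$. The abelian case is well understood. Its currents are the parafermions of \cite{ZF,G,B2}, or the $Z$-operators of Lepowsky, Wilson and Primc \cite{LW,LP,DL}, who proved that the relations among these operators suffice to rebuild the $\hat g$-module. For non-abelian $h$ the classical parafermions and their Poisson brackets are due to Bardakci, Crescimanno and Hotes \cite{BCH}. In the quantum theory the states have been described by BRST cohomology \cite{KPSY,HR}, the correlators by dividing out conformal blocks of $\hat h$ (see \cite{HKOC}), and the currents by means of an auxiliary WZNW theory of negative level \cite{B3}. These quantum constructions start from a given $\hat g$ theory. We know of no earlier closed set of operator relations for the non-abelian currents which has been shown to determine the theory.

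Our aim is to give such relations for every $h\subset g$ and all positive integer levels. The results are as follows.
\begin{itemize}
\item[(a)] The reduced currents obey the relations (\ref{R1}), (\ref{R2}) and (\ref{R3}). These are exact, also when the Knizhnik-Zamolodchikov equation for their coefficients has resonant exponents.
\item[(b)] Every representation of these relations, in the sense of section 4, comes from a $\hat g$-module. If the structure constants in (\ref{R3}) violate the Jacobi identity, there is no non-zero representation.
\item[(c)] If $[h,h]$ lies in no proper ideal of $g$, every representation is unitary and is a sum of state spaces of the $g/h$ theory. A non-zero one exists only if the levels of $g$ are integers. Both assertions fail for abelian $h$.
\item[(d)] The energy-momentum tensor of the constrained theory is (\ref{K}). For simple $g$ it appears in the operator product (\ref{ope}) of the reduced currents, which extends the $su(2)/u(1)$ formula of \cite{B1} to every $h$.
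\end{itemize}
Several ideas are borrowed. Projecting operators onto the states annihilated by half of the constraints underlies the reduction algebras of Mickelsson and Zhelobenko \cite{M,Zh}. Computing the projector from a Casimir operator is the method of \cite{KZ,ABRR}. Relation (\ref{R2}) is the fusion condition of Tsuchiya and Kanie \cite{TK}, and (b) is modelled on the abelian theorem of \cite{LW,LP}.

\medskip
{\bf 2.} We work with the complexifications $h\subset g$ of a pair of compact Lie algebras. The levels are absorbed into the invariant form $\langle\,,\rangle$: on a simple ideal of $g$ it is the level times the form in which long roots have square 2. The currents obey
\begin{equation}\label{KM}
[J^u_r,J^{u'}_s]=J^{[u,u']}_{r+s}+r\langle u,u'\rangle\delta_{r+s,0},\qquad u,u'\in g .
\end{equation}
Let $m$ be the orthogonal complement of $h$. For $x\in h$ we write $H^x_l$ in place of $J^x_l$, and the letters $a,b,c$ denote elements of $m$. Then
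\begin{equation}\label{cov}
[H^x_l,J^a_r]=J^{[x,a]}_{r+l}.
\end{equation}
The modes $H^x_l$ with $\pm l>0$ span the subalgebras $\hat h_\pm$. Sums over $x$ run over a basis of $h$ which is orthonormal for the form $\langle x,y\rangle+\frac12\tr_h(\ad x\ad y)$. The Sugawara operators of $\hat h$ are then $L^h_n=\frac12\sum_x\sum_l:H^x_lH^x_{n-l}:$, and
\begin{equation}\label{sug}
L^h_0=\Delta+{\cal N},\qquad \Delta=\frac12\sum_xH^x_0H^x_0,\qquad {\cal N}=\sum_{l>0}\sum_xH^x_{-l}H^x_l .
\end{equation}

Each simple ideal $h_j$ of $h$ has a highest root $\theta_j$, a corresponding root vector $e_j$ and a positive integer level $k_j$. A finite-dimensional irreducible $h$-module $V_\mu$, with highest vector $v_\mu$, is called admissible if
\begin{equation}
p_j=k_j+1-\mu(\theta_j^\vee)\ge1\quad\hbox{for all }j .
\end{equation}
We denote by $\Delta(\mu)$ the value of $\Delta$ on $V_\mu$, and by $L(\mu)$ the irreducible $\hat h$-module with lowest energy space $V_\mu$. For admissible $\mu$ it is the quotient of the induced module $U(\hat h_-)\otimes V_\mu$ by the submodule generated by the singular vectors $(H^{e_j}_{-1})^{p_j}v_\mu$ \cite{Kac}.

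We call an $\hat h$-module $V$ integrable if it has the following three properties. It is graded, $V=\bigoplus_{n\ge0}V_n$, with $H^x_lV_n\subset V_{n-l}$. It is a sum of finite-dimensional irreducible $h$-modules. The operators $H^e_l$ are locally nilpotent for all root vectors $e$ of $h$. Such a module is a direct sum of modules $L(\mu)$ with admissible $\mu$ \cite{Kac,DLM}. Writing $\Omega$ for the subspace annihilated by $\hat h_+$, we have
\begin{equation}\label{dec}
V=\bigoplus_\mu L(\mu)\otimes M_\mu,\qquad \Omega=\bigoplus_\mu V_\mu\otimes M_\mu,\qquad V=\Omega\oplus\hat h_-V .
\end{equation}
Thus $V$ is determined by the graded $h$-module $\Omega$, and every $h$-map $\Omega\to\Omega'$ extends uniquely to an $\hat h$-map $V\to V'$. The integrable highest weight $\hat g$-modules $L_g(\Lambda)$ are of this kind. In that case we write $\Omega_\Lambda$ for $\Omega$, and the $M_\mu$ are the branching spaces of the $g/h$ theory.

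Let $P_n$ be the projector onto the span of the vectors $H^{x_1}_{-l_1}\cdots H^{x_q}_{-l_q}v$ with $v\in\Omega$, $l_i>0$ and $\sum l_i=n$. Put $P=P_0$. Each $L(\mu)$ may be regarded as unitary, because ${\cal N}$ does not contain the zero modes of the centre of $h$. Then ${\cal N}$ is a sum of operators $X^\dagger X$ and its kernel is $\Omega$. Hence
\begin{equation}\label{inj}
{\cal N}\hbox{ is injective on }P_nV\hbox{ for }n>0 .
\end{equation}

The modes $H^x_l$ with $l\ne0$ are the second class constraints in (\ref{constr}). We impose $\hat h_+$ on kets and $\hat h_-$ on bras, that is, we replace each operator $X$ by the operator $\tilde X=PXP$ on $\Omega$. Then $\tilde H^x_l=0$ for $l\ne0$, and the reduced currents are
\begin{equation}\label{psi}
\Psi^a_r=PJ^a_rP .
\end{equation}
The zero modes $H^x_0$ are first class. We do not fix a gauge for them, but impose them on physical states in section 6. If $h$ is abelian, $V$ is the tensor product of $\Omega$ and a Fock space, and (\ref{psi}) deletes the oscillators of that Fock space. This is what the substitution of \cite{B1} does to the non-zero modes.

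\medskip
{\bf 3.} Let $V$ be an integrable $\hat h$-module with operators $J^a_r:V_n\to V_{n-r}$ satisfying (\ref{cov}). Since $P$ commutes with $h$,
\begin{equation}\label{R1}
[H^x_0,\Psi^a_r]=\Psi^{[x,a]}_r .
\end{equation}
For $l>0$ and $v\in\Omega$ we have $PH^x_{-l}=0$ and $H^x_lv=0$, so that
\begin{equation}\label{rules}
PJ^a_rH^x_{-l}=-PJ^{[x,a]}_{r-l},\qquad H^x_lJ^a_rv=J^{[x,a]}_{r+l}v .
\end{equation}
Apply the first rule to $(H^{e_j}_{-1})^{p_j}v=0$. For each highest vector $v\in\Omega$ of weight $\mu$ it gives
\begin{equation}\label{R2}
\Psi_r^{(\ad e_j)^{p_j}a}\,v=0 .
\end{equation}

The third relation needs some notation. Number the factors of $m\otimes m\otimes\Omega$ by $1,2,3$, let $T^x_i$ be the action of $x$ on the $i$-th factor, and put
\begin{equation}
t_{ij}=\sum_xT^x_iT^x_j,\qquad \Delta_i=\tfrac12t_{ii},\qquad \Delta_{ij}=\Delta_i+\Delta_j+t_{ij}.
\end{equation}
Let $\Pi_d$ be the projector onto the eigenspace of $\Delta_{23}$ with eigenvalue $d$. We define operators $F_n$ on $m\otimes m\otimes\Omega$ by $F_0=1$ and, for $n\ge1$,
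\begin{equation}\label{F}
\Pi_dF_n\Pi_{d'}=\begin{cases}
-\dfrac{\Pi_d(F_0+\dots+F_{n-1})\,t_{12}\,\Pi_{d'}}{n+d-d'}&\hbox{if }n+d-d'\ne0,\\[2mm]
0&\hbox{if }n+d-d'=0 .
\end{cases}
\end{equation}
They preserve each subspace $m\otimes m\otimes V_\mu$, and there they depend only on $\mu$, the $h$-module $m$ and the form on $h$. If the second case does not occur, the series $F(\xi)=\sum_nF_n\xi^n$ solves the Knizhnik-Zamolodchikov equation
\begin{equation}\label{KZ}
\xi F'+[\Delta_{23},F]+\frac{\xi}{1-\xi}\,F\,t_{12}=0 .
\end{equation}
Write $\Psi_r\Psi_s$ for the map $a\otimes b\otimes v\mapsto\Psi^a_r\Psi^b_sv$, and define the dressed product
\begin{equation}\label{circ}
(\Psi^a_r\circ\Psi^b_s)\,v=\sum_{n\ge0}\Psi_{r-n}\Psi_{s+n}F_n(a\otimes b\otimes v).
\end{equation}
The sum is finite, since $\Psi_{s+n}$ lowers the degree by $s+n$. We claim that
\begin{equation}\label{key}
PJ^a_rJ^b_s\,v=(\Psi^a_r\circ\Psi^b_s)\,v,\qquad v\in\Omega .
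\end{equation}

Let $\pi_d$ be the projector onto the sum of those $L(\nu)\otimes M_\nu$ for which $\Delta(\nu)=d$. It commutes with $\hat h$ and with the $P_n$. Put
$$G^{n,d}_{r,s}(a\otimes b\otimes v)=PJ^a_rP_n\pi_dJ^b_sv .$$
Equation (\ref{key}) follows by summation over $n$ and $d$ from
\begin{equation}\label{G}
G^{n,d}_{r,s}=\Psi_{r-n}\Psi_{s+n}\Pi_dF_n ,
\end{equation}
which we prove by induction on $n$. For $n=0$ it is a consequence of (\ref{R1}). Let $n>0$, and insert ${\cal N}$ in front of $P_n$ in the definition of $G^{n,d}_{r,s}$. On $P_n\pi_dV$ we have ${\cal N}=d+n-\Delta$. Moreover $\Delta$, acting on $J^b_sv$, is the same as $\Delta_{23}$ acting on $b\otimes v$. On the other hand
$${\cal N}P_n=\sum_{l=1}^n\sum_xH^x_{-l}P_{n-l}H^x_l ,$$
and the modes $H^x_{\pm l}$ can be removed by (\ref{rules}). The two evaluations and the induction hypothesis give
\begin{align}
(n+d-d')\,G^{n,d}_{r,s}\Pi_{d'}&=-\sum_{l=1}^nG^{n-l,d}_{r-l,s+l}\,t_{12}\Pi_{d'}\nonumber\\
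&=-\Psi_{r-n}\Psi_{s+n}\Pi_d(F_0+\dots+F_{n-1})\,t_{12}\Pi_{d'} .
\end{align}
If $n+d-d'\ne0$, this is (\ref{G}) multiplied on the right by $\Pi_{d'}$. Suppose that $n+d-d'=0$, and let $\sum b\otimes v$ be an eigenvector of $\Delta_{23}$ with eigenvalue $d'$. Then ${\cal N}$ annihilates $\sum P_n\pi_dJ^b_sv$, and this vector is zero by (\ref{inj}). So $G^{n,d}_{r,s}\Pi_{d'}=0$, in agreement with the second line of (\ref{F}). This proves (\ref{key}). Note that the commutators of the $J^a_r$ with each other have not been used.

Now let $V$ be a $\hat g$-module. Projecting (\ref{KM}) and using (\ref{key}), we obtain
\begin{equation}\label{R3}
\Psi^a_r\circ\Psi^b_s-\Psi^b_s\circ\Psi^a_r=\Psi^{[a,b]_m}_{r+s}+\Bigl(H_0^{[a,b]_h}+r\langle a,b\rangle\Bigr)\delta_{r+s,0},
\end{equation}
where the subscripts denote the components in $m$ and $h$. Thus {\it for every $h\subset g$ the reduced currents obey the closed relations (\ref{R1}), (\ref{R2}) and (\ref{R3}).}

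Let us compare (\ref{R3}) with the Dirac bracket. This comparison is not used in the proofs. Classically the $H^x_0$ are the components of an element $H_0\in h$, and the basis $x$ is orthonormal for $\langle\,,\rangle$. On the constraint surface $\{H^x_n,H^y_{-n}\}=\langle A_nx,y\rangle$ with $A_n=n+\ad H_0$. The Dirac bracket of $J^a_r$ and $J^b_s$ is therefore the right-hand side of (\ref{R3}) plus
\begin{equation}\label{dirac}
\sum_{n\ne0}\sum_x\Psi^{[x,a]}_{r-n}\,\Psi^{[A_n^{-1}x,\,b]}_{s+n}.
\end{equation}
For commuting $H^x_0$ the part of (\ref{F}) which is linear in $t_{12}$ equals $-\sum_xT^x_1T^{A_n^{-1}x}_2$. Move these terms to the right-hand side of (\ref{R3}). The first dressed product gives the terms of (\ref{dirac}) with $n>0$. The second gives those with $n<0$, because the transpose of $A_n$ is $-A_{-n}$. So (\ref{R3}) is a quantization of the Dirac bracket.

\medskip
{\bf 4.} We turn to the converse. The relations make sense under weaker assumptions on $g$, and we adopt these. Let $g$ be the complexification of a finite-dimensional real vector space with an antisymmetric bracket and a negative definite form such that $\langle[u,u'],u''\rangle=\langle u,[u',u'']\rangle$. Let $h$ be the complexification of a real subalgebra, with integer levels $k_j$, which acts on $g$ by derivations of the bracket. The Jacobi identity for three elements of $m=h^\perp$ is not assumed.

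By a {\it representation} of the reduced algebra we mean a graded space $\Omega=\bigoplus_{n\ge0}\Omega_n$, in which each $\Omega_n$ is a direct sum of admissible $h$-modules, together with operators $\Psi^a_r:\Omega_n\to\Omega_{n-r}$ which are linear in $a$ and satisfy (\ref{R1}), (\ref{R2}) and (\ref{R3}). Given a representation, define $V$ by (\ref{dec}). We shall construct currents on $V$.

Let $\hat m$ be the $\hat h$-module of level zero spanned by symbols $a_r$, linear in $a$, on which $H^x_l$ acts by $a_r\mapsto[x,a]_{r+l}$. A family of operators $J^a_r$ satisfies (\ref{cov}) exactly when $a_r\otimes v\mapsto J^a_rv$ is an $\hat h$-map $\hat m\otimes V\to V$.

We first note a uniqueness property. Let $T$ be $\hat m$ or $\hat m\otimes\hat m$, let $V'$ be an integrable $\hat h$-module, and let $X:T\otimes V\to V'$ be an $\hat h$-map. Then
\begin{equation}\label{uniq}
PX(T\otimes\Omega)=0\quad\hbox{implies}\quad X=0 .
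\end{equation}
Indeed, $T\otimes V=T\otimes\Omega+\hat h_-(T\otimes V)$, so $PX=0$. The image of $X$ is thus a submodule inside the kernel of $P$. But every non-zero submodule contains a non-zero vector annihilated by $\hat h_+$, and $P$ fixes such a vector.

To construct the currents, let $W=U(\hat h_-)\otimes\Omega$ be the induced $\hat h$-module. The module $\hat m\otimes W$ is freely generated over $U(\hat h_-)$ by $\hat m\otimes\Omega$. Hence there is a unique linear map $\phi:\hat m\otimes W\to\Omega$ which vanishes on $\hat h_-(\hat m\otimes W)$ and satisfies
$$\phi(a_r\otimes v)=\Psi^a_rv,\qquad v\in\Omega .$$
It commutes with $h$ by (\ref{R1}), and it preserves the degree if $a_r$ is given degree $-r$. For a highest vector $v\in\Omega$ relation (\ref{R2}) gives
\begin{equation}
\phi\bigl(a_r\otimes(H^{e_j}_{-1})^{p_j}v\bigr)=(-1)^{p_j}\,\Psi^{(\ad e_j)^{p_j}a}_{r-p_j}v=0 .
\end{equation}
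The vectors $w\in W$ with $\phi(\hat m\otimes w)=0$ form a subspace stable under $h$ and $\hat h_-$. We have just seen that it contains the singular vectors, so it contains the kernel of $W\to V$. Therefore $\phi$ descends to $Y=\hat m\otimes V$.

The part $Y_{<0}$ of negative degree is stable under $h$ and $\hat h_+$. It generates the submodule $U(\hat h_-)Y_{<0}$, on which $\phi$ vanishes. The quotient $\bar Y$ of $Y$ by this submodule has only non-negative degrees. It is integrable, because $h$ acts completely reducibly and the $H^e_l$ act locally nilpotently on both $\hat m$ and $V$. Let $\bar\Omega\subset\bar Y$ be the subspace annihilated by $\hat h_+$. By (\ref{dec}) the $h$-map $\phi:\bar\Omega\to\Omega$ extends to an $\hat h$-map $\iota:\bar Y\to V$. The maps $P\iota$ and $\phi$ agree on $\bar\Omega$ and vanish on $\hat h_-\bar Y$, so they are equal. Consequently the operators
\begin{equation}
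J^a_rv=\iota(a_r\otimes v)
\end{equation}
lower the degree by $r$ and satisfy (\ref{cov}) and (\ref{psi}). By (\ref{uniq}) they are the only such operators.

Next put $J^x_r=H^x_r$ for $x\in h$, and consider
\begin{equation}
X(a_r\otimes b_s\otimes v)=\Bigl([J^a_r,J^b_s]-J^{[a,b]}_{r+s}-r\langle a,b\rangle\delta_{r+s,0}\Bigr)v .
\end{equation}
This is an $\hat h$-map $\hat m\otimes\hat m\otimes V\to V$. For the first term this follows from (\ref{cov}). For the other two it follows from the identities
$$[x,[a,b]]=[[x,a],b]+[a,[x,b]],\qquad l\langle x,[a,b]\rangle=(r+l)\langle[x,a],b\rangle+r\langle a,[x,b]\rangle .$$
Formula (\ref{key}) applies to our operators, so (\ref{R3}) says that $PX=0$ on $\hat m\otimes\hat m\otimes\Omega$. By (\ref{uniq}), $X=0$. Hence (\ref{KM}) holds on $V$ for all $u,u'\in g$.

Let $y=[[a,b],c]+[[b,c],a]+[[c,a],b]$. The Jacobi identity for the operators $J^a_n$, $J^b_0$, $J^c_0$ gives $J^y_n=0$ for all $n$. Then for every $u\in g$
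\begin{equation}
0=[J^y_1,J^u_{-1}]-[J^y_0,J^u_0]=\langle y,u\rangle\cdot1_V ,
\end{equation}
so $y=0$ if $V\ne0$.

Finally, an intertwiner of two representations extends to an $\hat h$-map $f:V\to V'$. Applying (\ref{uniq}) to $fJ^a_r-J^a_rf$ shows that $f$ commutes with all the currents. We have proved the following.

{\it If the reduced algebra has a non-zero representation, then $g$ is a Lie algebra. When $g$ is a Lie algebra, the map $V\mapsto\Omega$ is an equivalence between the graded $\hat g$-modules which are integrable over $\hat h$ and the representations of the reduced algebra.}

\medskip
{\bf 5.} Suppose that $g$ is a Lie algebra and that $[h,h]$ lies in no proper ideal of $g$. For simple $g$ this just says that $h$ is not abelian. Then $g$ is semisimple, and so far the levels of its simple ideals are only positive real numbers. Let $V\ne0$ be the $\hat g$-module of a representation $\Omega$.

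We use two standard facts \cite{FZ,DLM,LL}. First, $V$ is a module over the universal vacuum vertex algebra of $\hat g$. The vectors of that algebra whose fields vanish on $V$ form a $\hat g$-submodule $I$, which does not contain the vacuum $|0\rangle$. Second, a non-negatively graded module of positive integer level $k$ over the affinization of a simple Lie algebra is a direct sum of integrable highest weight modules if and only if $J^e(z)^{k+1}=0$ for the highest root vector $e$. For a semisimple algebra this condition is imposed on each simple ideal.

Fix a simple ideal $g_i$ of $g$, with level $k$, and choose an ideal $h_j$ whose projection to $g_i$ is non-zero. That projection is injective, so the component of $e_j$ in $g_i$ is a non-zero nilpotent element. By the second fact $H^{e_j}(z)^{k_j+1}=0$ on $V$. Hence $e_j$ belongs to the set
\begin{equation}
Z=\{u\in g:\ (J^u_{-1})^{k_j+1}|0\rangle\in I\}.
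\end{equation}
This set is closed and invariant under the adjoint group of $g$. In a simple Lie algebra the closure of every nilpotent orbit contains $0$, and the closure of every non-zero one contains the highest root vector \cite[\S4.3]{CM}. The orbit of $e_j$ is the product of the orbits of its components. Therefore $Z$ contains the highest root vector $e$ of $g_i$.

Let $n\ge1$ be the least integer with $(J^e_{-1})^n|0\rangle\in I$. For the suitably normalized opposite root vector $f$,
\begin{equation}
J^f_1(J^e_{-1})^n|0\rangle=n(k+1-n)(J^e_{-1})^{n-1}|0\rangle .
\end{equation}
The minimality of $n$ forces $k=n-1$. So $k$ is an integer and $J^e(z)^{k+1}=0$ on $V$. This holds for every $g_i$, and therefore $V$ is a direct sum of modules $L_g(\Lambda)$. These modules are unitary, and $P$ is an orthogonal projector on them. Together with section 4 this gives our main result.

{\it Let $[h,h]$ lie in no proper ideal of $g$. The reduced algebra has a non-zero representation if and only if all levels of $g$ are integers. In that case its irreducible representations are, up to a shift of the grading, the finitely many pairwise inequivalent spaces $\Omega_\Lambda=\bigoplus_\mu V_\mu\otimes M_\mu$ of the $g/h$ theory. Every representation is a direct sum of these, and is unitary.}

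For abelian $h$ the conclusion fails, since by section 4 the induced vacuum module of $\hat g$ gives a representation at every positive level. It is restored by requiring unitarity. Let $g$ be semisimple and $h$ arbitrary, and let $*$ be the antilinear map equal to $-1$ on the compact form. Suppose that the $\Omega_n$ are finite-dimensional, mutually orthogonal Hilbert spaces, and that
$$(H^x_0)^\dagger=H^{x^*}_0,\qquad(\Psi^a_r)^\dagger=\Psi^{a^*}_{-r}.$$
Then $V$ is a unitary $\hat h$-module with finite-dimensional $V_n$. The operators $(J^{a^*}_{-r})^\dagger$ satisfy (\ref{cov}) and (\ref{psi}), so by (\ref{uniq}) they coincide with $J^a_r$. Thus $V$ is a unitary $\hat g$-module. It is an orthogonal sum of unitary highest weight modules, and these are integrable \cite{Kac}. Hence {\it for arbitrary $h$ every unitary representation with finite-dimensional $\Omega_n$ is a direct sum of spaces $\Omega_\Lambda$.}

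\medskip
{\bf 6.} We now find the energy-momentum tensor on $\Omega=\Omega_\Lambda$. The operators $K_n$ commute with $\hat h$ \cite{GKO}, so they preserve $\Omega$ and commute with $P$. For $v\in\Omega$ the vector $L^h_nv$ is zero if $n>0$, equals $\Delta v$ if $n=0$, and lies in $\hat h_-V$ if $n<0$. Therefore
\begin{equation}\label{Lred}
\tilde L^g_n=K_n+\Delta\,\delta_{n,0}.
\end{equation}
Physical states are those which also satisfy the first class constraints, $H^x_0v=0$. On them $\Delta=0$. Thus {\it for every $h$ the energy-momentum tensor of the constrained theory is the coset construction (\ref{K}).}

The physical states of the vacuum representation form the commutant of $\hat h$, which is the chiral algebra of the $g/h$ theory. Since $\Omega$ is irreducible, each of them equals $X|0\rangle$ for a polynomial $X$ in the $\Psi^a_r$ and $H^x_0$. The non-invariant components of $X$ under $h$ do not contribute to an invariant vector. So the whole coset chiral algebra is created from the vacuum by gauge invariant polynomials in the reduced currents.

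To find how the currents transform, regard $\Psi_r$ as a map $m\otimes\Omega\to\Omega$. Let $\delta$ be the action of $\Delta$ on $m$, and let $t=\sum_xT^x_1T^x_2$ on $m\otimes\Omega$. Then
\begin{equation}\label{Lh}
P[L^h_n,J_r]P=\Psi_{n+r}\bigl((n+1)\delta+t\bigr).
\end{equation}
For $n=0$ this follows from (\ref{R1}). For $n\ne0$ only the terms $H^x_lH^x_{n-l}$ with $l$ between $0$ and $n$ contribute, and they are evaluated by (\ref{rules}). If $n>0$, the terms with $0<l<n$ give $(n-1)\delta$ and the two extreme terms give $2\delta+t$. If $n<0$, the corresponding contributions are $(n+1)\delta$ and $t$.

Put $\Psi(z)=\sum_r\Psi_rz^{-r-1}$ and $\chi(z)=\Psi(z)z^{-t}$, and let $\chi^a(z)v=\chi(z)(a\otimes v)$. From (\ref{Lh}) and $[L^g_n,J_r]=-rJ_{n+r}$ we get
\begin{equation}
[K_n,\chi(z)]=z^{n+1}\partial_z\chi(z)+(n+1)z^n\chi(z)(1-\delta).
\end{equation}
Let $m_i$ be the eigenspace of $\delta$ with eigenvalue $\delta_i$. For $a\in m_i$ the field $\chi^a(z)$ is therefore primary, of dimension $1-\delta_i$, which is the value found in \cite{B3}.

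Let $g$ be simple, with level $k$ and dual Coxeter number $h^\vee$, and put $\gamma=k/(2(k+h^\vee))$. Let $a$ and $y$ run over bases of the $m_i$ and of $h$ which are orthonormal for $\langle\,,\rangle$. The Sugawara formula for $L^g$, together with (\ref{key}) and (\ref{Lred}), expresses $K$ through the reduced currents:
\begin{equation}
K_n=\gamma\sum_a\Bigl(\sum_{r<0}\Psi^a_r\circ\Psi^a_{n-r}+\sum_{r\ge0}\Psi^a_{n-r}\circ\Psi^a_r\Bigr)+\Bigl(\gamma\sum_yH^y_0H^y_0-\Delta\Bigr)\delta_{n,0}.
\end{equation}
On physical states this takes the form of an operator product. If $v$ is physical, $t_{13}$ and $t_{23}$ vanish on $m\otimes m\otimes v$, and (\ref{F}) gives $F(\xi)=(1-\xi)^{t_{12}}$. Equation (\ref{key}) becomes
$$PJ(z)J(w)=\chi(z)\chi(w)\,(z-w)^{t_{12}},\qquad|w|<|z| .$$
The invariant tensor $\sum_{a\in m_i}a\otimes a$ is an eigenvector of $t_{12}$ with eigenvalue $-2\delta_i$. Also $P:H^y(w)H^y(w):v=0$. Hence on physical states
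\begin{equation}\label{ope}
\sum_i(z-w)^{-2\delta_i}\sum_{a\in m_i}\chi^a(z)\chi^a(w)=\frac{\dim m}{(z-w)^2}+\frac{2(k+h^\vee)}{k}K(w)+O(z-w).
\end{equation}
For $su(2)/u(1)$ we have $\dim m=2$, $\delta=1/k$ and $h^\vee=2$, and (\ref{ope}) is the parafermionic expansion obtained in \cite{B1}.

\medskip
{\bf 7.} Take $g=su(N+1)$ at level $k$ and $h=u(N)$. Then $m=m_+\oplus m_-$ is the sum of the vector representation and its dual, $[m,m]\subset h$, and the currents have dimension
\begin{equation}
1-\delta=\frac{(k-1)(2k+N+1)}{2k(k+N)} .
\end{equation}
Relation (\ref{R2}) holds automatically. Indeed, $(\ad e_j)^2=0$ on $m$, and for $p_j=1$ the vector $[e_j,a]\otimes v$ generates a sum of non-admissible modules. On $m_\epsilon\otimes m_{\epsilon'}$ we have $t_{12}=\tau+R$, where
\begin{align}
\tau&=\frac{2k+N+1}{k(k+N)},&R&=\frac{\sigma-1}{k+N}&&\hbox{if }\epsilon=\epsilon',\nonumber\\
\tau&=-\frac{k+N+1}{k(k+N)},&R&=-\frac{NQ}{k+N}&&\hbox{if }\epsilon\ne\epsilon' .
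\end{align}
Here $\sigma$ is the permutation of the factors and $Q$ is the projector onto the invariant tensor.

Fix an admissible $\mu$ and consider the space ${\rm Hom}_h(V_\rho,m_\epsilon\otimes m_{\epsilon'}\otimes V_\mu)$. By Pieri's rule $R$ has rank at most one on it, and it has a basis labelled by intermediate modules $V_\lambda\subset m_{\epsilon'}\otimes V_\mu$. In this basis $\Delta_{23}$ is diagonal, with entries $d_\lambda=\Delta(\lambda)$. Their differences have the form $(\mu_i-\mu_j+j-i)/(k+N)$ and are less than 1 in absolute value. So the second case of (\ref{F}) does not occur, and (\ref{KZ}) holds.

Put $F=(1-\xi)^\tau\sum_nf_n\xi^n$ and $S_n=f_0+\dots+f_n$. Then $f_0=1$ and
$$(n+d_\nu-d_\lambda)(f_n)_{\nu\lambda}=-(S_{n-1}R)_{\nu\lambda}.$$
Since $R$ has rank at most one, $RXR=\tr(XR)R$ for every matrix $X$. The row $\nu$ of $S_nR$ is therefore the same row of $S_{n-1}R$ multiplied by
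$$1-\tr\bigl((n+d_\nu-\Delta_{23})^{-1}R\bigr)=\frac{\det(n+d_\nu-\Delta_{23}-R)}{\det(n+d_\nu-\Delta_{23})} .$$
On our space $\Delta_{23}+R=\Delta(\rho)+\Delta(\mu)-\tau-\Delta_{13}$. Its eigenvalues are $d'_{\lambda'}=\Delta(\rho)+\Delta(\mu)-\tau-\Delta(\lambda')$, where $\lambda'$ runs over the intermediate modules for the opposite order of $m_\epsilon$ and $m_{\epsilon'}$. With $(\alpha)_n=\alpha(\alpha+1)\cdots(\alpha+n-1)$ we obtain
\begin{equation}
F(\xi)_{\nu\lambda}=(1-\xi)^\tau\Bigl(\delta_{\nu\lambda}-R_{\nu\lambda}\sum_{n\ge1}\frac{\xi^n}{n+d_\nu-d_\lambda}\,\frac{\prod_{\lambda'}(1+d_\nu-d'_{\lambda'})_{n-1}}{\prod_{\kappa}(1+d_\nu-d_\kappa)_{n-1}}\Bigr),
\end{equation}
where $\kappa$ runs over the same labels as $\lambda$. For $N=1$ this is $(1-\xi)^{\pm2/k}$, and (\ref{R3}) becomes the generalized commutation relation of \cite{ZF,LP}. For $N\ge2$, by section 5, these hypergeometric relations and (\ref{R1}) define the $su(N+1)/u(N)$ theory with no further condition on a representation.

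The same results classify parafermion algebras of this type. For instance, let $h=su(2)$ at level $k_h$, let $m$ be a single multiplet of integer spin $j\ge1$, and allow any structure constants as in section 4. If there is a non-zero representation, $g$ is a compact Lie algebra of dimension $2j+4$. A Cartan element of $h$ has a two-dimensional centralizer in $g$, so $g$ has rank 2. Hence $g$ is $su(2)\oplus su(2)$, $su(3)$, $so(5)$ or $G_2$, with $j=1,2,3,5$ respectively. The embedding is diagonal in the first case and has index 4, 10, 28 in the others. By section 5 the algebra can be realized exactly when $j=1$ and $k_h\ge2$, or when $(j,k_h)$ is $(2,4k)$, $(3,10k)$ or $(5,28k)$ with $k$ a positive integer.

To summarize, the WZNW theory with an arbitrary constrained current algebra $\hat h\subset\hat g$ is equivalent to the $g/h$ theory, for the currents and the states as well as for the energy-momentum tensor. This answers the question of \cite{B1}. The proofs rest on complete reducibility over $\hat h$, so they do not cover fractional or negative levels of non-abelian $h$. It remains to be seen whether (\ref{R2}) always follows from the other conditions, as it does for $su(N+1)/u(N)$. One may also ask whether (\ref{R3}) yields monomial bases of the branching spaces, as the abelian relations do in \cite{LW,LP}.

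\begin{thebibliography}{99}
\bibitem{W} E.~Witten, Commun. Math. Phys. 92 (1984) 455.
\bibitem{KZ} V.G.~Knizhnik and A.B.~Zamolodchikov, Nucl. Phys. B247 (1984) 83.
\bibitem{GKO} P.~Goddard, A.~Kent and D.~Olive, Phys. Lett. B152 (1985) 88.
\bibitem{B1} A.V.~Bratchikov, Constrained current algebras and $g/u(1)^d$ conformal field theories, hep-th/9710036.
\bibitem{D} P.A.M.~Dirac, Lectures on quantum mechanics, Yeshiva University, 1964.
\bibitem{ZF} A.B.~Zamolodchikov and V.A.~Fateev, Sov. Phys. JETP 62 (1985) 215.
\bibitem{G} D.~Gepner, Nucl. Phys. B290 (1987) 10.
\bibitem{B2} A.V.~Bratchikov, $g/u(1)^d$ parafermions from constrained WZNW theories, hep-th/9712243.
\bibitem{LW} J.~Lepowsky and R.L.~Wilson, Invent. Math. 77 (1984) 199.
\bibitem{LP} J.~Lepowsky and M.~Primc, Structure of the standard modules for the affine Lie algebra $A_1^{(1)}$, Contemp. Math. 46, AMS, 1985.
\bibitem{DL} C.~Dong and J.~Lepowsky, Generalized vertex algebras and relative vertex operators, Birkh\"auser, 1993.
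\bibitem{BCH} K.~Bardakci, M.~Crescimanno and S.~Hotes, Nucl. Phys. B349 (1991) 439.
\bibitem{KPSY} D.~Karabali, Q.-H.~Park, H.J.~Schnitzer and Z.~Yang, Phys. Lett. B216 (1989) 307.
\bibitem{HR} S.~Hwang and H.~Rhedin, Nucl. Phys. B406 (1993) 165.
\bibitem{HKOC} M.B.~Halpern, E.~Kiritsis, N.A.~Obers and K.~Clubok, Phys. Rep. 265 (1996) 1, hep-th/9501144.
\bibitem{B3} A.V.~Bratchikov, Factorization of correlation functions in coset conformal field theories, hep-th/0002080; Operator quantization of constrained WZNW theories and coset constructions, hep-th/0012257.
\bibitem{M} J.~Mickelsson, Rep. Math. Phys. 4 (1973) 307.
\bibitem{Zh} D.P.~Zhelobenko, Math. USSR Izv. 33 (1989) 85.
\bibitem{ABRR} D.~Arnaudon, E.~Buffenoir, E.~Ragoucy and Ph.~Roche, Lett. Math. Phys. 44 (1998) 201.
\bibitem{TK} A.~Tsuchiya and Y.~Kanie, Adv. Stud. Pure Math. 16 (1988) 297.
\bibitem{Kac} V.G.~Kac, Infinite dimensional Lie algebras, 3rd ed., Cambridge University Press, 1990, chapters 9--12.
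\bibitem{DLM} C.~Dong, H.~Li and G.~Mason, Adv. Math. 132 (1997) 148.
\bibitem{FZ} I.B.~Frenkel and Y.~Zhu, Duke Math. J. 66 (1992) 123.
\bibitem{LL} J.~Lepowsky and H.~Li, Introduction to vertex operator algebras and their representations, Birkh\"auser, 2004, chapter 6.
\bibitem{CM} D.H.~Collingwood and W.M.~McGovern, Nilpotent orbits in semisimple Lie algebras, Van Nostrand Reinhold, 1993.
\end{thebibliography}
\end{document}
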